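\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Hull}{Hull}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Sum-Free Sets and Additive LCD Codes with Large Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quaternary Hermitian LCD codes with minimum distance at least $4$ are governed by caps in $\PG(m-1,4)$, whose exponential growth rate is unknown. We find the growth rate exactly when linearity is relaxed to additivity. The longest additive quaternary code with $r$ check bits and minimum distance at least $4$ has length $\theta^{\,r+O(\sqrt r)}$, where $\theta=3/2^{2/3}$. The same holds for additive complementary dual codes and for qubit stabilizer codes. In particular, the least possible value of $n-k$ for an $[[n,k,4]]$ stabilizer code is $(1.0889\ldots+o(1))\log_2 n$. The proof identifies these codes with tricolored sum-free sets. For every field $\F_q$ of characteristic $2$ with $q\ge4$, we also construct additive codes of minimum distance at least $4$ and any large length $n$ with fewer than $1.452\log_q n$ check symbols. This improves the classical coefficient $3/2$ by a margin that does not shrink to zero as $q$ grows.
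\end{abstract}

\section{Introduction}

A linear complementary dual (LCD) code is a linear code whose only word in common with its dual is zero~\cite{massey}. By a theorem of Carlet et al.~\cite{carlet}, this requirement can affect the attainable parameters only for binary and ternary Euclidean codes and for quaternary Hermitian codes. For these three classes, Araya, Harada, Ishizuka and Tanaka~\cite{araya} studied the best minimum distance when the codimension $m$ is small compared with the length $n$, and located the point where it drops from $3$ to $2$.

Ishizuka and Kamio~\cite{ik} took up the drop from $4$ to $3$. They described an LCD code of minimum distance at least $4$ as a cap with a nonsingular Gram matrix, and obtained binary nonexistence theorems in every codimension $m\ge4$ from the structure of large binary caps. Over $\F_3$ and $\F_4$ they settled particular cases, and pointed out that the general problem is held up by our ignorance of large caps.

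The gap in our knowledge is exponential. Write the number of check symbols of a long code of minimum distance $4$ over $\F_q$ as $(\rho+o(1))\log_q n$. The sphere-packing bound gives $\rho\geq1$, and binary extended Hamming codes attain it. For linear codes with $q>2$, the polynomial method of Croot, Lev and Pach~\cite{clp} and Ellenberg and Gijswijt~\cite{eg} forces $\rho>1$; see also Yekhanin~\cite{yekhanin}, who studies nonlinear codes. In the other direction, products of affine parts of the ovoids of Bose~\cite{bose} give $\rho=3/2$. To our knowledge, all later refinements give $3/2-o(1)$ as $q\to\infty$; see~\cite{survey,el,ft}. For $q=4$, the best constructions known to us start from Glynn's cap~\cite{glynn} and have $\rho>1.4$. The optimal coefficient for linear codes is not known for any $q>2$.

Two important uses of these codes require only closure under addition. Additive quaternary codes containing their duals give qubit stabilizer codes~\cite{crss}, and additive codes of minimum distance $4$ over $\F_{2^h}$ correct one erroneous $h$-bit byte and detect two~\cite{kf}. The additive version of the LCD property defines the additive complementary dual (ACD) codes~\cite{shi}, a class which contains the Hermitian LCD codes. We are not aware of any earlier additive or stabilizer construction of distance $4$ whose coefficient is smaller than those coming from caps; see~\cite{gottesman,twisted,qcaps} for the quantum case. We show that additive codes can do much better, and that over $\F_4$ their optimal coefficient can be determined.

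\paragraph{Our Contribution.}
Throughout the paper,
\[
\theta=\frac{3}{2^{2/3}}=1.8898\ldots,\qquad \rho_0=\frac1{\log_2\theta}=1.0889\ldots .
\]
Our results are as follows.
\begin{enumerate}
\item \emph{The optimal coefficient over $\F_4$}: Additive quaternary codes of minimum distance at least $4$ are equivalent, up to two check bits, to tricolored sum-free sets (Theorem~\ref{thm:equiv}). Their optimal coefficient is therefore exactly $\rho_0$ (Theorem~\ref{thm:four}).
\item \emph{All fields of characteristic $2$}: For $q=2^h\ge4$, the optimal coefficient for additive codes lies between $\rho_0$ and $\frac43(1-\frac1q)\rho_0<1.452$ (Theorem~\ref{thm:general}).
\item \emph{Complementary dual and quantum codes}: For ACD codes with $4^{n-m}$ words, the best minimum distance drops from $4$ to $3$ at $n=\theta^{\,2m+O(\sqrt m)}$ (Theorem~\ref{thm:acd}). The optimal qubit stabilizer codes of distance $4$, degenerate or not, have $n-k=\rho_0\log_2 n+O(\sqrt{\log n})$ (Theorem~\ref{thm:quantum}).
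\end{enumerate}

The number $\theta$ comes from the known growth rate of tricolored sum-free sets~\cite{blasiak,kss}, which we use as a black box. The resulting upper bound on the length is the familiar one for linear codes. The new point is that additive codes attain it over $\F_4$. Over larger fields one code has to satisfy many sum-free conditions at once, and we arrange this by concatenation with an integer Reed--Solomon code thinned out by Behrend sets. Our results are asymptotic, and they do not improve the known constructions of linear caps or of linear Hermitian LCD codes.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation and states the results that we quote. Section~\ref{sec:four} treats $\F_4$, and Section~\ref{sec:general} treats the larger fields. Section~\ref{sec:det} shows how to control the Gram matrix and applies this to ACD codes and stabilizer codes. Section~\ref{sec:conc} lists what remains open.

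\section{Preliminaries}\label{sec:prelim}

\subsection{Additive Codes and Additive Caps}

Let $q=2^h$ with $h\geq2$. Dimensions, bases and linear maps are taken over $\F_2$ unless another field is named. Constants denoted by $c$, and those implied by $O(\cdot)$, are positive, may depend on $q$, and may change from line to line.

An \emph{additive code} of length $n$ is an $\F_2$-subspace $C\subseteq\F_q^n$. Its minimum distance is the least number of nonzero coordinates in a nonzero word, and is $\infty$ if $C=\{0\}$. Its \emph{redundancy} is $hn-\dim C$, measured in bits. Thus an $\F_q$-linear $[n,n-m]$ code has redundancy $hm$. \emph{Shortening} $C$ on a set of coordinates means keeping the words that vanish there and deleting these coordinates. It neither increases the redundancy nor decreases the minimum distance.

\begin{definition}
A list of linear maps $\varphi_1,\dots,\varphi_n\colon\F_q\to\F_2^r$ is an \emph{additive cap of size $n$} if
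\[
\sum_{i\in I}\varphi_i(\alpha_i)\neq0
\]
whenever $1\le|I|\le3$ and all $\alpha_i$ are nonzero. We write $N_q(r)$ for the largest size of an additive cap.
\end{definition}

Geometrically, an additive cap is a family of $h$-dimensional subspaces of $\F_2^r$, any three of which are independent. A cap $\{s_1,\dots,s_n\}\subseteq\F_q^m$ in the usual sense gives the additive cap $\varphi_i(\alpha)=\alpha s_i$ with $r=hm$.

\begin{proposition}\label{prop:cap}
An additive code over $\F_q$ with length $n$, redundancy at most $r$ and minimum distance at least $4$ exists if and only if $n\le N_q(r)$.
\end{proposition}

\begin{proof}
The additive codes of redundancy at most $r$ are the kernels of the linear maps $\F_q^n\to\F_2^r$. Such a map has the form $x\mapsto\sum_i\varphi_i(x_i)$, and its kernel has no word of weight $1$, $2$ or $3$ exactly when the $\varphi_i$ form an additive cap. Finally, any sublist of an additive cap is an additive cap.
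\end{proof}

We write $r_q(n)$ for the least $r$ with $N_q(r)\ge n$. The coefficient discussed in the introduction is the ratio of $r_q(n)/h$ to $\log_q n$, that is, $r_q(n)/\log_2n$.

\subsection{Duality and the Gram Matrix}

When we discuss duality, we assume that $h$ is even and fix a nondegenerate alternating $\F_2$-bilinear form $b$ on $\F_q$. For $q=4$ this is the trace-Hermitian form $b(\alpha,\beta)=\alpha\beta^2+\alpha^2\beta$. Put $\langle x,y\rangle=\sum_i b(x_i,y_i)$, let $C^\perp$ be the dual of $C$ for this form, and let $\Hull(C)=C\cap C^\perp$. The code $C$ is \emph{ACD} if $\Hull(C)=\{0\}$. The dual of an $\F_4$-linear code in this sense is its Hermitian dual, so the $\F_4$-linear ACD codes are the Hermitian LCD codes.

If $C$ has redundancy $r$ and $g_1,\dots,g_r$ is a basis of $C^\perp$, we call $U=(\langle g_j,g_k\rangle)_{j,k}$ a \emph{Gram matrix} of $C^\perp$. It is alternating, and its kernel consists of the coordinate vectors of the words of $\Hull(C)$. Hence
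\begin{equation}\label{eq:hull}
\dim\Hull(C)=r-\rank(U).
\end{equation}
In particular, $C$ is ACD if $U$ is nonsingular, and $C^\perp\subseteq C$ if $U=0$.

\subsection{Sum-Free Sets and Progression-Free Sets}

A \emph{tricolored sum-free set} of size $M$ in $\F_2^s$ is a list of $M$ triples $(a_i,b_i,c_i)$ of vectors such that
\[
a_i+b_j+c_k=0\quad\Longleftrightarrow\quad i=j=k .
\]
Let $T(s)$ be the largest possible size.

\begin{theorem}[{\cite{blasiak,kss}}]\label{thm:tri}
We have $T(s)\le3\theta^s$ for all $s$, and $T(s)\ge\theta^se^{-c\sqrt s}$ for all sufficiently large $s$.
\end{theorem}

The upper bound is the tricolored form, due to Blasiak et al.~\cite{blasiak}, of the bound of~\cite{clp,eg}. The lower bound is the binary case of the theorem of Kleinberg, Sawin and Speyer~\cite{kss}. In this case the construction goes back to Coppersmith and Winograd~\cite{cw} and Fu and Kleinberg~\cite{fk}.

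A set $F\subseteq\Z^\tau$ is \emph{progression-free} if $u+w=2v$ with $u,v,w\in F$ forces $u=v=w$. Products and translates of progression-free sets are progression-free.

\begin{theorem}[Behrend~\cite{behrend}]\label{thm:behrend}
For every integer $Q\ge2$, the set $\{1,\dots,Q\}$ has a progression-free subset with at least $Qe^{-c\sqrt{\log Q}}$ elements.
\end{theorem}

\section{Large Additive Caps over $\F_4$}\label{sec:four}

Three nonzero elements of $\F_2^2$ have sum zero only if they are distinct. A single check symbol therefore forces every word of weight $3$ to use each nonzero symbol once, and the three symbols can serve as the three colors of a sum-free set. We first restate the sum-free property in terms of linear maps.

\begin{lemma}[Inner Maps]\label{lem:inner}
Let $M=T(s)$. There are linear maps $\psi_0,\dots,\psi_{M-1}\colon\F_2^2\to\F_2^s$ with the following properties.
\begin{enumerate}
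\item[\textup{(1)}] If $\alpha,\beta,\gamma$ are the three nonzero elements of $\F_2^2$, in any order, and $\psi_i(\alpha)+\psi_j(\beta)+\psi_k(\gamma)=0$, then $i=j=k$.
\item[\textup{(2)}] If $\alpha\ne0$ and $\psi_i(\alpha)=\psi_j(\alpha)$, then $i=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a tricolored sum-free set $(a_i,b_i,c_i)$, $0\le i<M$, and define $\psi_i$ by $\psi_i(1,0)=a_i$ and $\psi_i(0,1)=b_i$. Then $\psi_i(1,1)=a_i+b_i=c_i$, and (1) is the sum-free property. For (2), let $\beta,\gamma$ be the other two nonzero elements. Then $\psi_j(\alpha)+\psi_i(\beta)+\psi_i(\gamma)=\psi_i(\alpha+\beta+\gamma)=0$, so $i=j$ by (1).
\end{proof}

\begin{theorem}[Caps and Sum-Free Sets]\label{thm:equiv}
We have $N_q(r)\le T(r)$ for every $q=2^h\geq4$, and
\[
T(r-2)\le N_4(r)\le T(r)\qquad(r\ge2).
\]
\end{theorem}

\begin{proof}
Let $\varphi_1,\dots,\varphi_n$ be an additive cap over $\F_q$. Choose distinct nonzero $\alpha,\beta\in\F_q$ and put $\gamma=\alpha+\beta$. We claim that the triples $(\varphi_i(\alpha),\varphi_i(\beta),\varphi_i(\gamma))$ form a tricolored sum-free set. The sum $\varphi_i(\alpha)+\varphi_j(\beta)+\varphi_k(\gamma)$ vanishes if $i=j=k$. It is nonzero if $i,j,k$ are distinct, by the cap property. If exactly two indices agree, say $i=j\ne k$, then it equals $\varphi_i(\gamma)+\varphi_k(\gamma)$, which is again nonzero. Hence $n\le T(r)$.

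Conversely, identify $\F_4$ with $\F_2^2$, apply Lemma~\ref{lem:inner} with $s=r-2$, and define
\[
\varphi_i(\alpha)=\bigl(\alpha,\psi_i(\alpha)\bigr)\in\F_2^2\times\F_2^{r-2}.
\]
Suppose that $\sum_{i\in I}\varphi_i(\alpha_i)=0$ with $1\le|I|\le3$ and all $\alpha_i\neq0$. The first component gives $\sum_{i\in I}\alpha_i=0$, so $|I|\ne1$. If $|I|=2$, the two symbols are equal, and the second component contradicts Lemma~\ref{lem:inner}(2). If $|I|=3$, the three symbols are distinct, and the second component contradicts Lemma~\ref{lem:inner}(1). So the $\varphi_i$ form an additive cap of size $T(r-2)$.
\end{proof}

\begin{theorem}[Optimal Redundancy over $\F_4$]\label{thm:four}
For all sufficiently large $r$,
\[
\theta^re^{-c\sqrt r}\le N_4(r)\le3\theta^r .
\]
Consequently, $r_4(n)=\rho_0\log_2n+O(\sqrt{\log n})$.
\end{theorem}

\begin{proof}
The inequalities follow from Theorems~\ref{thm:tri} and~\ref{thm:equiv}. The upper one gives $r_4(n)\ge\log_\theta(n/3)$. The lower one gives $N_4(r)\ge n$ for $r=\lceil\log_\theta n+c'\sqrt{\log n}\,\rceil$, if $c'$ is a large enough constant. Finally, $\log_\theta n=\rho_0\log_2n$.
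\end{proof}

\section{Large Additive Caps over $\F_{2^h}$}\label{sec:general}

For $h\ge3$, every two-dimensional subspace of $\F_q$ imposes its own sum-free condition. We use one block of inner maps for each quotient of $\F_q$ of dimension two. A block detects the triples of symbols that remain nonzero in its quotient, and gives partial information about those in which exactly one symbol vanishes. An outer code will combine this information.

\subsection{The Outer Code}

For each subspace of $\F_q$ of codimension $2$, choose one linear surjection $\pi\colon\F_q\to\F_2^2$ having that subspace as its kernel. Let $\Pi$ be the set of these maps and let $L=|\Pi|$. Each kernel contains $q/4-1$ nonzero elements, and $\mathrm{GL}_h(\F_2)$ is transitive on the nonzero elements of $\F_q$. Hence the number $K$ of maps $\pi\in\Pi$ with $\pi(\alpha)\ne0$ is the same for all $\alpha\neq0$, and
\begin{equation}\label{eq:K}
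\frac KL=1-\frac{q/4-1}{q-1}=\frac{3q}{4(q-1)} .
\end{equation}

Assign distinct integers $t_\pi\in\{1,\dots,L\}$ to the elements of $\Pi$. Let $\mathcal P$ be the $\Q$-vector space of polynomials over $\Q$ of degree less than $K$, and write $x_\pi=x(t_\pi)$ for $x\in\mathcal P$. For $\Sigma\subseteq\Pi$ with $|\Sigma|\le K$, the space
\[
V(\Sigma)=\{x\in\mathcal P: x_\pi=0\text{ for all }\pi\in\Sigma\}
\]
has dimension $K-|\Sigma|$ over $\Q$.

Call $(\alpha,\beta,\gamma)$ a \emph{triangle} if its entries are nonzero elements of $\F_q$ with sum zero. Given a triangle, let $R$ be the set of $\pi\in\Pi$ for which $\pi(\alpha),\pi(\beta),\pi(\gamma)$ are all nonzero. Let $\Pi_\alpha$ be the set of $\pi$ for which $\pi(\alpha)$ is the only one of the three that vanishes, and define $\Pi_\beta,\Pi_\gamma$ likewise. The maps with $\pi(\alpha)\neq0$ form the disjoint union $R\cup\Pi_\beta\cup\Pi_\gamma$, so this set has $K$ elements. The same holds with the symbols permuted. Therefore $\Pi_\alpha,\Pi_\beta,\Pi_\gamma$ have a common size $\tau$, and
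\begin{equation}\label{eq:tau}
K=|R|+2\tau .
\end{equation}
Put $V_\alpha=V(R\cup\Pi_\alpha)$, and similarly for $\beta$ and $\gamma$. We say that $(x,y,z)\in\mathcal P^3$ \emph{fits} the triangle if
\begin{equation}\label{eq:fit}
y-z\in V_\alpha,\qquad z-x\in V_\beta,\qquad x-y\in V_\gamma .
\end{equation}

The next lemma turns a fitting triple into an arithmetic progression.

\begin{lemma}[Midpoint Lemma]\label{lem:mid}
For each triangle there is a $\Q$-linear map $\Phi\colon\mathcal P\to\Q^\tau$ such that every triple $(x,y,z)$ that fits the triangle has the following properties.
\begin{enumerate}
\item[\textup{(1)}] $\Phi(x)+\Phi(z)=2\Phi(y)$.
\item[\textup{(2)}] If $\Phi(x)=\Phi(y)$, then $x=y=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:tau}, the space $V(R)$ has dimension $2\tau$, and its subspaces $V_\alpha,V_\beta,V_\gamma$ have dimension $\tau$. A polynomial in two of these subspaces has $K$ roots, so they intersect pairwise in $\{0\}$. In particular, $V(R)=V_\gamma\oplus V_\alpha$.

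Let $\sigma$ be the linear involution of $V(R)$ that acts as $1$ on $V_\gamma$ and as $-1$ on $V_\alpha$. Then
\[
\sigma(V_\beta)\cap V_\gamma=\sigma(V_\beta\cap V_\gamma)=\{0\}.
\]
We can therefore choose $\Phi\colon\mathcal P\to\Q^\tau$ that vanishes on $\sigma(V_\beta)$ and is injective on $V_\gamma$.

Suppose that $(x,y,z)$ satisfies~\eqref{eq:fit}. Then
\[
x-2y+z=(x-y)-(y-z)=\sigma\bigl((x-y)+(y-z)\bigr)=\sigma(x-z)\in\sigma(V_\beta),
\]
which gives (1). If $\Phi(x)=\Phi(y)$, then $x=y$, because $x-y\in V_\gamma$. In that case $y-z=x-z$ lies in $V_\alpha\cap V_\beta=\{0\}$, which gives (2).
\end{proof}

We now remove all nontrivial fitting triples. Such a use of progression-free sets goes back to Ruzsa and Szemer\'edi~\cite{rs} and is also central to~\cite{cw}. Each triangle costs only a factor $M^{o(1)}$, so we can afford to treat them one after another.

\begin{lemma}[Outer Code]\label{lem:outer}
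For every sufficiently large integer $M$ there is a set $X\subseteq\mathcal P$ such that
\begin{enumerate}
\item[\textup{(1)}] $x_\pi\in\{0,1,\dots,M-1\}$ for all $x\in X$ and $\pi\in\Pi$;
\item[\textup{(2)}] if $(x,y,z)\in X^3$ fits some triangle, then $x=y=z$;
\item[\textup{(3)}] $|X|\ge M^Ke^{-c\sqrt{\log M}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=\lfloor M/(KL^K)\rfloor$, and let $X_0$ consist of the $B^K$ polynomials in $\mathcal P$ with coefficients in $\{0,\dots,B-1\}$. Then $X_0$ satisfies (1), and $|X_0|\ge cM^K$.

Fix a triangle and a subset $Y\subseteq X_0$. Multiply the map $\Phi$ of Lemma~\ref{lem:mid} by a positive integer so that it sends integer polynomials into $\Z^\tau$. This map does not depend on $M$. Hence there is an integer $A\geq2$, depending only on $q$, such that $\Phi(X_0)\subseteq[-Q,Q]^\tau$ with $Q=AB$. Let $F_0\subseteq\{1,\dots,Q\}$ be given by Theorem~\ref{thm:behrend}, and let $F=F_0^\tau$. For $w\in\Z^\tau$, put
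\[
Y_w=\{x\in Y:\Phi(x)+w\in F\}.
\]
For each $x\in Y$, exactly $|F_0|^\tau$ vectors $w$ satisfy $x\in Y_w$, and they all lie in $[-2Q,2Q]^\tau$. By averaging, some $w$ satisfies
\[
|Y_w|\ge\Bigl(\frac{|F_0|}{4Q+1}\Bigr)^{\tau}|Y|\ge e^{-c\sqrt{\log M}}\,|Y| .
\]
If a triple in $Y_w^3$ fits the triangle, then its image under $\Phi+w$ is a progression in $F$ by Lemma~\ref{lem:mid}(1). The progression is constant, so the triple is constant by Lemma~\ref{lem:mid}(2).

This property of $Y_w$ passes to subsets. Starting from $Y=X_0$, we apply the step once for each of the fewer than $q^2$ triangles. The final set satisfies (1), (2) and (3).
\end{proof}

\subsection{The Construction}

\begin{theorem}[Redundancy in Characteristic $2$]\label{thm:general}
Let $q=2^h\ge4$ and $\kappa=\frac{3q}{4(q-1)}$. For all sufficiently large $r$,
\[
\theta^{\kappa r}e^{-c\sqrt r}\le N_q(r)\le3\theta^r .
\]
Consequently,
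\[
\rho_0\log_2n-O(1)\le r_q(n)\le\frac43\Bigl(1-\frac1q\Bigr)\rho_0\log_2n+O(\sqrt{\log n}).
\]
\end{theorem}

\begin{proof}
The upper bound on $N_q(r)$ follows from Theorems~\ref{thm:tri} and~\ref{thm:equiv}.

For the lower bound, let $s=\lfloor(r-h)/L\rfloor$ and $M=T(s)$. Take $\psi_0,\dots,\psi_{M-1}$ from Lemma~\ref{lem:inner} and $X$ from Lemma~\ref{lem:outer}. For $x\in X$, define the linear map
\[
\varphi_x(\alpha)=\Bigl(\alpha,\ \bigl(\psi_{x_\pi}(\pi(\alpha))\bigr)_{\pi\in\Pi}\Bigr)\in\F_q\times(\F_2^s)^{\Pi}.
\]
The target has dimension $h+sL\le r$. We show that these maps form an additive cap. The first component shows that each $\varphi_x$ is injective, so only relations with two or three terms have to be excluded.

\emph{Case 1: $\varphi_x(\alpha)+\varphi_y(\beta)=0$ with $\alpha,\beta\ne0$.}
The first component gives $\alpha=\beta$. By Lemma~\ref{lem:inner}(2), we have $x_\pi=y_\pi$ for each of the $K$ maps $\pi$ with $\pi(\alpha)\neq0$. Since $x-y$ has degree less than $K$, it follows that $x=y$.

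\emph{Case 2: $\varphi_x(\alpha)+\varphi_y(\beta)+\varphi_z(\gamma)=0$ with $\alpha,\beta,\gamma\neq0$.}
The first component shows that $(\alpha,\beta,\gamma)$ is a triangle, and the component indexed by $\pi$ reads
\[
\psi_{x_\pi}(\pi(\alpha))+\psi_{y_\pi}(\pi(\beta))+\psi_{z_\pi}(\pi(\gamma))=0 .
\]
If $\pi\in R$, the three arguments are nonzero and sum to zero, so they are distinct. Lemma~\ref{lem:inner}(1) then gives $x_\pi=y_\pi=z_\pi$. If $\pi\in\Pi_\alpha$, the first term vanishes and $\pi(\beta)=\pi(\gamma)\neq0$, so Lemma~\ref{lem:inner}(2) gives $y_\pi=z_\pi$. In the same way, $z_\pi=x_\pi$ on $\Pi_\beta$ and $x_\pi=y_\pi$ on $\Pi_\gamma$. Thus $(x,y,z)$ satisfies~\eqref{eq:fit}, and $x=y=z$ by Lemma~\ref{lem:outer}(2).

In neither case can the indices be distinct, so $N_q(r)\ge|X|$. By Theorem~\ref{thm:tri}, we have $M\ge\theta^{r/L}e^{-c\sqrt r}$ and $\log M=O(r)$. Together with Lemma~\ref{lem:outer}(3) and~\eqref{eq:K}, this gives $|X|\geq\theta^{\kappa r}e^{-c\sqrt r}$. The bounds on $r_q(n)$ follow as in Theorem~\ref{thm:four}.
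\end{proof}

Table~\ref{tab:rho} lists the resulting coefficients. All of them are below $3/2$.

\begin{table}[htb]
\centering
\caption{Asymptotic bounds on $r_q(n)/\log_2n$, rounded outward.}\label{tab:rho}
\begin{tabular}{lccccc}
\hline
$q$ & $4$ & $8$ & $16$ & $32$ & any $2^h\ge4$\\
\hline
Lower bound & $1.0889$ & $1.0889$ & $1.0889$ & $1.0889$ & $1.0889$\\
Upper bound & $1.0890$ & $1.2705$ & $1.3613$ & $1.4066$ & $1.4520$\\
\hline
\end{tabular}
\end{table}

\section{Complementary Dual Codes and Stabilizer Codes}\label{sec:det}

In this section $h$ is even.

\subsection{Prescribing the Gram Matrix}

The Gram matrices of the codes above are not under our control. We correct them by appending $O(r)$ coordinates, which are protected by $O(\log r)$ check bits of their own. Appending columns to change the hull is a standard device; see for example~\cite{embed}. The second binary cap used below is one of those constructed in~\cite[Section~4.1]{ik}.

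\begin{proposition}\label{prop:gram}
Let $r$ be sufficiently large, and let $\ell$ be the least integer with $2^{\ell-1}\ge r+3\ell$. Then $2^{\ell-1}\le3r$. Suppose that $\delta\le4$ and that there is an additive code over $\F_q$ with length $N$, redundancy at most $r-h\ell$ and minimum distance at least $\delta$. Then, for every $n$ with $3r\le n\le N$, the following hold.
\begin{enumerate}
\item[\textup{(1)}] There is an additive code $C$ with length $n$, redundancy $r$ and minimum distance at least $\delta$ such that $C^\perp\subseteq C$.
\item[\textup{(2)}] If $r$ is even, there is an ACD code with length $n$, redundancy $r$ and minimum distance at least $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The minimality of $\ell$ gives $2^{\ell-1}<2r+6\ell$. Hence $\ell=O(\log r)$, and for large $r$ we have $\ell\ge4$, $2^{\ell-1}\le3r$ and $r_0:=r-h\ell>0$.

For (1), let $S$ be the set of vectors of odd weight in $\F_2^\ell$. For (2), let $S$ be this set with the $\ell$ unit vectors removed. Put $U_S=\sum_{s\in S}s^Ts$, where the vectors are written as rows. The number of vectors of odd weight with ones in one or two given positions is $2^{\ell-2}$ or $2^{\ell-3}$, which is even. Hence $U_S=0$ in case (1) and $U_S=I_\ell$ in case (2). In both cases $S$ spans $\F_2^\ell$, any three of its vectors are linearly independent, and $n_1=|S|$ satisfies $r+2\ell\le n_1\le3r$.

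Let
\[
D=\Bigl\{x\in\F_q^S:\sum_{s\in S}x_ss=0\Bigr\}.
\]
Binary vectors that are independent over $\F_2$ remain so over $\F_q$, and therefore $D$ has minimum distance at least $4$. Let $\alpha_1,\dots,\alpha_h$ be a basis of $\F_q$. The $h\ell$ words $(s_j\alpha_k)_{s\in S}$ form a basis of $D^\perp$, with Gram matrix
\[
G=U_S\otimes\bigl(b(\alpha_k,\alpha_{k'})\bigr)_{k,k'} .
\]
Thus $G=0$ in case (1), and $G$ is nonsingular in case (2).

Let $W$ be a complement of $\Hull(D)$ in $D$. The form is nondegenerate on $W$, we have $W\cap D^\perp=\{0\}$, and
\[
\dim W\ge h(n_1-\ell)-h\ell\ge2r_0 .
\]
So $W$ contains vectors $e_1,f_1,\dots,e_{r_0},f_{r_0}$ with $\langle e_j,f_j\rangle=1$ and with all other pairs orthogonal. For any alternating $r_0\times r_0$ matrix $A$, the vectors
\[
w_j=e_j+\sum_{k<j}A_{jk}f_k\qquad(1\le j\le r_0)
\]
are linearly independent and have Gram matrix $A$.

Shorten the given code to a code $C_0$ of length $n-n_1$. Choose words $g_1,\dots,g_{r_0}$ that span $C_0^\perp$, allowing zero words, and put $U_0=(\langle g_j,g_k\rangle)_{j,k}$. In case (1), take $A=U_0$. In case (2) the number $r_0$ is even, and we take $A=U_0+J$, where $J$ is a nonsingular alternating matrix. Define $C\subseteq\F_q^{n-n_1}\times\F_q^S$ by
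\[
C^\perp=\operatorname{span}\bigl(\{(g_j,w_j):1\le j\le r_0\}\cup\{(0,y):y\in D^\perp\}\bigr).
\]
Since the $w_j$ are independent and $W\cap D^\perp=\{0\}$, this space has dimension $r_0+h\ell=r$. The $w_j$ are orthogonal to $D^\perp$, so it has the block diagonal Gram matrix $(U_0+A)\oplus G$. This matrix is zero in case (1) and nonsingular in case (2). By~\eqref{eq:hull}, the code $C$ has the required hull.

Finally, let $(x,x')\in C$ have weight less than $\delta$. Then $x'\in D$, so $x'=0$. It follows that $x\in C_0$, so $x=0$ as well.
\end{proof}

\subsection{Quaternary ACD Codes of Large Dimension}

Let $d_4^A(n,n-m)$ be the largest minimum distance of a quaternary ACD code of length $n$ with $4^{n-m}$ words. It is the additive analogue of the quantity $d_4^H(n,n-m)$ of~\cite{araya,ik}, and $d_4^H(n,n-m)\le d_4^A(n,n-m)$. Note that $\theta^2=3.5716\ldots$.

\begin{theorem}[Transition from Distance $4$ to Distance $3$]\label{thm:acd}
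There is an absolute constant $c$ such that, for all sufficiently large $m$,
\[
d_4^A(n,n-m)=
\begin{cases}
4&\text{if }\ 2^m\le n\le\theta^{2m}e^{-c\sqrt m},\\[2pt]
3&\text{if }\ 3\theta^{2m}<n\le4^m/(500m^2).
\end{cases}
\]
Moreover, $d_4^A(n,n-m)\le3$ for every $n>3\theta^{2m}$.
\end{theorem}

\begin{proof}
The codes in question have redundancy $r=2m$. If $n\ge2^m$, a Hamming ball of radius $2$ contains $1+3n+9\binom n2>4^m$ words, so the minimum distance is at most $4$. If $n>3\theta^{2m}$, it is at most $3$ by Proposition~\ref{prop:cap} and Theorem~\ref{thm:four}.

For existence we use Proposition~\ref{prop:gram}(2), noting that $3r\le2^m$ for large $m$. Since $\ell=O(\log m)$, Theorem~\ref{thm:four} gives $N_4(r-2\ell)\ge\theta^{2m}e^{-c\sqrt m}$.Taking $\delta=4$ settles the first range. For the second, take $\delta=3$ and start from the quaternary Hamming code with $m-\ell$ check symbols. As $2^\ell\le12m$, its length $(4^{m-\ell}-1)/3$ is at least $4^m/(500m^2)$ for large $m$.
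\end{proof}

\subsection{Stabilizer Codes of Distance $4$}

We use the description of stabilizer codes given by Calderbank, Rains, Shor and Sloane~\cite{crss}. For $k\ge1$, an $[[n,k,d]]$ qubit stabilizer code corresponds to an additive code $C\subseteq\F_4^n$ of redundancy $n-k$ with $C^\perp\subseteq C$, and $d$ is the least weight of a word in $C\setminus C^\perp$. The code is \emph{pure} if $C$ has no nonzero word of weight less than $d$.

\begin{theorem}[Optimal Stabilizer Codes]\label{thm:quantum}
Every $[[n,k,d]]$ qubit stabilizer code with $k\ge1$ and $d\ge4$ satisfies
\[
n\le3\theta^{\,n-k}+3(n-k).
\]
Conversely, for every sufficiently large $n$ there is a pure $[[n,k,4]]$ stabilizer code with $n-k\le\rho_0\log_2n+c\sqrt{\log n}$. Hence the least possible value of $n-k$ is $\rho_0\log_2n+O(\sqrt{\log n})$.
\end{theorem}

\begin{proof}
Let $C$ correspond to a code with $d\ge4$, and put $r=n-k$. All words of $C$ of weight at most $3$ lie in $C^\perp$, which has dimension $r$. Their span thus has a basis consisting of at most $r$ such words, and so they are all supported on one set of at most $3r$ coordinates. Shortening $C$ on this set leaves a code with length at least $n-3r$, redundancy at most $r$ and minimum distance at least $4$. Therefore $n-3r\le N_4(r)\le T(r)\le3\theta^r$.

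For the converse, let $r=\lceil\rho_0\log_2n+c'\sqrt{\log n}\,\rceil$ with $c'$ a large constant. By Theorem~\ref{thm:four}, we have $3r\le n\le N_4(r-2\ell)$ for large $n$. Proposition~\ref{prop:gram}(1) then gives a code $C\supseteq C^\perp$ with length $n$, redundancy $r$ and minimum distance at least $4$.

It remains to see that the distance of the quantum code is exactly $4$. If $C\setminus C^\perp$ had no word of weight $4$, the shortening argument would give a code with length at least $n-4r$, redundancy at most $r$ and minimum distance at least $5$. This contradicts the sphere-packing bound, because $2^r=n^{\rho_0+o(1)}$ and $\rho_0<2$.
\end{proof}

\begin{remark}
Stabilizer codes on qudits of dimension $2^e$ correspond in the same way to additive codes over $\F_q$ with $q=4^e$~\cite{ketkar}. Theorem~\ref{thm:general} and Proposition~\ref{prop:gram} therefore give such codes, and also ACD codes over $\F_q$, with distance at least $4$ and redundancy less than $1.452\log_2n$ bits, for each fixed $e$ and all large $n$.
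\end{remark}

\section{Conclusion}\label{sec:conc}

For linear codes over $\F_4$, the three vectors $s,\omega s,\omega^2s$ attached to a coordinate determine one another, where $\omega$ generates $\F_4^\times$. For additive codes they only have to sum to zero. This freedom turns the cap problem into the tricolored sum-free problem, whose exponent is known. We have used it to find the asymptotically optimal redundancy at distance $4$ for additive quaternary codes, for ACD codes and for qubit stabilizer codes. Combined with an outer code, it also brings the coefficient below $1.452$ over every field of characteristic $2$.

Several questions remain. We do not know whether linear caps over $\F_4$, and with them Hermitian LCD codes, reach the growth rate $\theta^2$ per check symbol. The ternary problem is untouched, since additive codes over $\F_3$ are linear. For $q\ge8$ the two coefficients in Theorem~\ref{thm:general} differ, and it would be interesting to know whether the optimal one depends on $q$. Finally, we have made no attempt to find the lengths at which these constructions first improve the tables of additive and quantum codes.

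\end{document}
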